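\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Classification of the meromorphic solutions for a class of
fifth-order nonlinear systems\thanks{2020 Mathematics Subject
Classification: 35C05, 35Q53, 32A22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'omez found four tanh-type travelling waves for a four-parameter class of
fifth-order systems in two unknowns $u,w$, which contains the
Mikhailov--Novikov--Wang (MNW) system. For all values of the parameters we
determine every meromorphic travelling wave with $w\not\equiv0$. For the MNW
system, and for all parameters outside two subspaces of codimension two, we
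determine every solution with $w\not\equiv0$, travelling or not, that is
meromorphic for $x\in\C$ and $t$ in some disc. No growth condition is imposed.
The solutions are polynomials, Weierstrass waves and Painlev\'e~I solutions.
In particular the MNW system, although integrable, has no meromorphic
multi-soliton or multi-phase theta-function solution with $w\not\equiv0$.
\end{abstract}

\section{Introduction}

We study the systems
\begin{equation}\label{sys}
\begin{cases}
u_t+\rho u_{xxxxx}+\gamma uu_{xxx}+\beta u_xu_{xx}+\alpha u^2u_x-w_x=0,\\
w_t+6wu_{xxx}+2u_{xx}w_x-96wuu_x-16u^2w_x=0,
\end{cases}
\end{equation}
introduced by G\'omez [1] for nonzero real $\alpha,\beta,\gamma,\rho$. Here the
parameters may be complex, and we assume only that $\alpha\rho\neq0$. The
values $(\alpha,\beta,\gamma,\rho)=(-80,50,20,-1)$ give the MNW system [2]
\begin{equation}\label{mnw}
\begin{cases}
u_t=u_{xxxxx}-20uu_{xxx}-50u_xu_{xx}+80u^2u_x+w_x,\\
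w_t=-6wu_{xxx}-2u_{xx}w_x+96wuu_x+16u^2w_x,
\end{cases}
\end{equation}
which has a zero curvature representation [3] and infinitely many symmetries
and conservation laws [4]. When $w\equiv0$, only the scalar fifth-order KdV
equation remains. Our subject is the coupled problem, $w\not\equiv0$.

Particular solutions of \eqref{mnw} were obtained by tanh methods in [5][6],
and it was pointed out in [7] that some of the published solutions are
different forms of the same functions. For \eqref{sys}, the main result of [1]
is a list of four waves, built from $\tan$, $\cot$, $\tanh$ and $\coth$. An
ansatz cannot show whether other solutions exist. For travelling waves,
Eremenko [8] answered a question of this kind by combining Laurent series with
Nevanlinna theory; see [9][10][11] for later work on other equations. To our
knowledge no completeness result is available for \eqref{sys} or \eqref{mnw},
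even for travelling waves.

We prove such a result for the partial differential system itself. Put
\begin{equation}\label{par}
\kappa=\alpha+8\beta+16\gamma+640\rho,\qquad
\mu=24\rho+\frac\beta2,\qquad \sigma=8\rho+\frac\gamma2,
\end{equation}
and call the parameters \emph{exceptional} if
\begin{equation}\label{exc}
\kappa=0,\qquad (2\mu-\sigma)(2\mu+\sigma+4\rho)=0\qquad\text{and}\qquad
\mu\neq1 .
\end{equation}
The MNW system has $(\kappa,\mu,\sigma)=(0,1,2)$, so it is not exceptional. We
give four explicit families of solutions. For non-exceptional parameters they
contain every solution with $w\not\equiv0$ that is meromorphic in $\C\times D$,
where $D$ is any disc of the $t$-plane. For all parameters they contain every
meromorphic travelling wave with $w\not\equiv0$. The families are easy to
verify, and Weierstrass and Painlev\'e~I solutions are familiar from the scalar
fifth-order equations. What is new is that the list is complete.

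Several tools are adapted from earlier work. The expansions along pole curves
are those of the Painlev\'e test [12]. Lemma~\ref{L1} is a version for
$\C\times D$ of the lemma on the logarithmic derivative [13][14], and
Lemma~\ref{L4} plays the part of Clunie's lemma [15]. The first integral used
for travelling waves is the analogue of one used by Hone, Novikov and Verhoeven
[16] for a third-order system, whose general solutions they showed to be
branched; see also [17].

Section 2 sets up the method, Section 3 applies it to \eqref{sys} and ends with
the classification, and Section 4 contains the conclusions.

\section{The pole counting method}

The principle is that a function which is small on average and has few poles
can have only few zeros. We need it on a domain that is bounded in $t$, so we
prove the estimates.

Let $\Omega=\C\times\{|t|<3\}$. For $r\ge1$ let $\av{\cdot}_r$ be the mean,
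with respect to Lebesgue measure, over the bidisc
\[
\Omega_r=\{|x|<r,\ |t|<2-1/r\}.
\]
The mean of a plurisubharmonic function is continuous and nondecreasing in $r$,
and that of a pluriharmonic function is constant. Every effective divisor $Z$
in $\Omega$ is the divisor of a holomorphic function $\phi$. The quantity
\[
N(r,Z)=\av{\log|\phi|}_r-\av{\log|\phi|}_1\ge0
\]
does not depend on the choice of $\phi$ and is additive in $Z$. A divisor made
of lines $t=\mathrm{const}$ has $N(r,Z)=O(1)$.

For a meromorphic function $f=f_1/f_0$, with $f_0,f_1$ holomorphic and locally
coprime, let $N(r,f)$ be the function $N$ of its polar divisor, and put
\[
m(r,f)=\av{\log^+|f|}_r,\qquad T(r,f)=m(r,f)+N(r,f).
\]
Up to a constant, $T(r,f)=\av{\log\max(|f_0|,|f_1|)}_r$. Hence $T$ is
continuous and nondecreasing, and
\begin{equation}\label{fmt}
T(r,1/f)=T(r,f)+O(1).
\end{equation}
Both $T(r,f+g)$ and $T(r,fg)$ are at most $T(r,f)+T(r,g)+O(1)$. From now on,
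each estimate is understood for $r\to\infty$ outside a set of finite length,
and $C$ denotes various positive constants.

\begin{lemma}\label{L1}
If $f\not\equiv0$ is meromorphic in $\Omega$, then
\[
\av{|f_x/f|^{5/4}+|f_t/f|^{5/4}}_r=O\big((r+T(r,f))^C\big).
\]
\end{lemma}

\begin{proof}
Put $h=1/(1+T(r,f))$. Borel's lemma [13, Lemma 2.4] gives
$1+T(r+h,f)\le2/h$ outside a set of finite length. Call a quantity
\emph{moderate} if it is $O((r/h)^C)$. Let $r_j=r+jh/3$ and $s_j=2-1/r_j$ for
$0\le j\le3$. The reciprocals of $r_{j+1}-r_j$ and $s_{j+1}-s_j$ are moderate.

If a subharmonic function of one variable has mean $M(a)$ and Riesz mass $n(a)$
on the disc of radius $a$, Jensen's formula gives, for $a<b<c$,
\[
M(c)-M(b)=\int_0^12\tau\int_{b\tau}^{c\tau}n(s)\frac{ds}{s}\,d\tau
\ \ge\ n(a)\Big(1-\frac{a^2}{b^2}\Big)\log\frac cb .
\]
Apply this to $\log|f_i|$ in the variable $x$, with radii $r_1,r_2,r_3$, and
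average over $|t|<s_2$. Apply it also in $t$, with radii $s_1,s_2,s_3$, and
average over $|x|<r_3$. The two left sides add up to
\[
\av{\log|f_i|}_{r_3}-\av{\log|f_i|}_{r_2}\le T(r+h,f)+O(1).
\]
So $\Delta\log|f_i|$ has moderate mass on $\Omega_{r_1}$, where $\Delta$ is the
Laplacian of $\mathbb R^4$. Thus, for $v=\log|f|$, the total variation of
$\Delta v$ on $\Omega_{r_1}$ is moderate. By \eqref{fmt}, so is
$\int_{\Omega_{r_1}}|v|$.

Let $d\le1$ be the distance from $\Omega_r$ to $\partial\Omega_{r_1}$, so that
$1/d$ is moderate. Let $E$ be the fundamental solution of $\Delta$, and let
$\chi$ be a smooth function, supported in the unit ball and equal to $1$ near
the origin. For $E_d(y)=\chi(y/d)E(y)$ we have $\Delta E_d=\delta-k_d$, with
$k_d$ smooth and $|\nabla k_d|\le Cd^{-5}$. On $\Omega_r$,
\[
\nabla v=\nabla E_d*\Delta v+\nabla k_d*v .
\]
Since $|\nabla E_d(y)|\le C|y|^{-3}$, the functions $\nabla E_d$ are bounded in
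$L^{5/4}(\mathbb R^4)$. By Minkowski's inequality the norm of $\nabla v$ in
$L^{5/4}(\Omega_r)$ is moderate. Finally,
$|\nabla v|^2=|f_x/f|^2+|f_t/f|^2$ almost everywhere.
\end{proof}

Now fix two meromorphic functions $u,w$ in $\Omega$. Let $\cF$ be the field
generated over $\C$ by them and all their partial derivatives, and put
\[
\Lambda=r+T(r,u)+T(r,w).
\]
By concavity of the logarithm,
\begin{equation}\label{jen}
m(r,f)\le\varepsilon^{-1}\log\big(1+\av{|f|^\varepsilon}_r\big)
\qquad(\varepsilon>0).
\end{equation}
Differentiation at most doubles the polar divisor, so Lemma~\ref{L1} and
\eqref{jen} show that $T(r,f_x)$ and $T(r,f_t)$ are $O(r+T(r,f))$. Hence
$T(r,f)=O(\Lambda)$ for all $f\in\cF$. Define
\[
\cR=\{f\in\cF:\ \av{|f|^\varepsilon}_r=O(\Lambda^C)\text{ for some }
\varepsilon,C>0\}.
\]
If the estimate holds for one $\varepsilon$, it holds for all smaller ones.

\begin{lemma}\label{L2}
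\textup{(i)} $\cR$ is a ring. It contains $\C$, and it contains $f_x/f$ and
$f_t/f$ for every nonzero $f\in\cF$. In particular every $\cR$-submodule of
$\cF$ is closed under differentiation.

\textup{(ii)} If $f\in\cF$ and $|f|\le C(1+|g_1|+\dots+|g_k|)$ almost
everywhere, with $g_j\in\cR$, then $f\in\cR$.

\textup{(iii)} If $f\in\cF$ is holomorphic near $\{|x|\le1,\ |t|\le2\}$ and
$f_x\in\cR$, then $f\in\cR$.
\end{lemma}

\begin{proof}
Part (i) follows from the Cauchy--Schwarz inequality and Lemma~\ref{L1}, and
(ii) is immediate. For (iii) let $f\not\equiv0$ and take $\varepsilon$ small.
Along a ray of the $x$-plane, with $t$ fixed, the derivative of
$(1+|f|)^\varepsilon$ is at most
\[
|f_x|^\varepsilon|f_x/f|^{1-\varepsilon}
\le\psi:=1+|f_x|^{5\varepsilon}+|f_x/f|^{5/4}.
\]
Almost every ray avoids the zeros and poles of $f$. Integrating from $|x|=1$
and then averaging over the rays and over $t$, we get
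$\av{(1+|f|)^\varepsilon}_r\le C+r^2\av{\psi}_r=O(\Lambda^C)$.
\end{proof}

By a \emph{curve} we mean an irreducible analytic curve in $\Omega$ other than
a line $t=\mathrm{const}$. A locally finite family of curves is \emph{thin} if
its sum $Z$ satisfies $N(r,Z)=O(\log\Lambda)$. Subfamilies and finite unions of
thin families are thin.

\begin{lemma}\label{L3}
Suppose that $u,w\in\cR$ and that their pole orders along curves are bounded.

\textup{(i)} Let $\Phi\not\equiv0$ be a polynomial in $u,w$ and their
derivatives. If the pole curves of $\Phi$ form a thin family, so do its zero
curves.

\textup{(ii)} If the pole curves of $u$ and $w$ form a thin family, then $u$
and $w$ are rational in $x$, with coefficients meromorphic in $t$.
\end{lemma}

\begin{proof}
(i) We have $\Phi\in\cR$, so $m(r,\Phi)=O(\log\Lambda)$ by \eqref{jen}. The
pole orders of $\Phi$ along curves are bounded, so
$N(r,\Phi)=O(\log\Lambda)$. Now \eqref{fmt} gives
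$N(r,1/\Phi)=O(\log\Lambda)$.

(ii) In the same way $T(r,u)+T(r,w)=O(\log\Lambda)$, and therefore this sum is
$O(\log r)$. Let $f=f_1/f_0$ be $u$ or $w$, and let $M(r,t)$ be the mean of
$\log\max(|f_0|,|f_1|)$ over $|x|<r$. As $M$ is subharmonic in $t$, the mean
over $|t|<1$ of the nonnegative function $M(r,t)-M(1,t)$ is $O(\log r)$. By
Fatou's lemma, $\liminf M(r,t)/\log r<\infty$ for almost every such $t$.

For almost every $t$, the classical Nevanlinna characteristic of $f(\cdot,t)$
at radius $r$ is at most $\frac43M(2r,t)+O(1)$. So $f(\cdot,t)$ is rational for
almost every $|t|<1$, and for some $d$ it has degree at most $d$ for
uncountably many $t$. The Wronskian in $x$ of $1,x,\dots,x^d,f,xf,\dots,x^df$
vanishes for these $t$, hence identically. These functions are therefore
linearly dependent over the field of meromorphic functions of $t$.
\end{proof}

\section{Exact solutions to (1)}

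We introduce the function
\begin{equation}\label{G}
G=2u_{xx}-16u^2 .
\end{equation}
Then $u_{xxx}=16uu_x+\frac12G_x$ and
$u_{xxxxx}=16uu_{xxx}+48u_xu_{xx}+\frac12G_{xxx}$. With the constants
\eqref{par}, system \eqref{sys} becomes
\begin{gather}
w_x=u_t+\tfrac\rho2G_{xxx}+\mu Gu_x+\sigma G_xu+\kappa u^2u_x,\label{E1}\\
w_t+Gw_x+3G_xw=0.\label{E2}
\end{gather}
Our aim is to prove that $G_{xx}\equiv0$.

In Lemmas \ref{L4}--\ref{L6}, $(u,w)$ is a solution meromorphic in
$\C\times D$, with $w\not\equiv0$ and $u_x\not\equiv0$. The system is invariant
under translations and under
\[
(u,w)\mapsto\big(\epsilon^2u(\epsilon x,\epsilon^5t),\
\epsilon^6w(\epsilon x,\epsilon^5t)\big).
\]
So we may assume that $u,w$ are meromorphic in $\Omega$ and holomorphic near
$\{|x|\le1,\ |t|\le2\}$. We first show that the system itself supplies the
growth hypothesis of Lemma~\ref{L3}.

\begin{lemma}\label{L4}
The functions $u$ and $w$ belong to $\cR$.
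\end{lemma}

\begin{proof}
Let $\cS=\cR[1/u]$, and let $I$ be the ideal of $\cS$ generated by $1/u$ and
$u_x/u$. By Lemma~\ref{L2}(i), $I$ is closed under differentiation, all
derivatives of $u$ lie in $\cR u$, and all derivatives of $u_x$ lie in
$\cR u_x$. Hence \eqref{sys} shows that
\begin{align*}
p&:=\frac{uw_x}{w}+6u_x
=\frac1{16u}\Big(\frac{w_t}{w}+6u_{xxx}+2u_{xx}\frac{w_x}{w}\Big),\\
q&:=\frac{w_x}{u^2}-\alpha u_x
=\frac{u_t+\rho u_{xxxxx}+\gamma uu_{xxx}+\beta u_xu_{xx}}{u^2}
\end{align*}
belong to $I$. Put $P=p-6u_x=uw_x/w$ and $Q=q+\alpha u_x=w_x/u^2$. Then
\begin{equation}\label{PQ}
PQ(P-3u_x)=u\,(PQ_x-QP_x).
\end{equation}
This is trivial if $w_x\equiv0$, and otherwise it follows by differentiating
$Q/P=w/u^3$. On the right side the terms in $u_xu_{xx}$ cancel:
\[
PQ_x-QP_x=(\alpha p+6q)u_{xx}-(\alpha p+6q)_xu_x+pq_x-qp_x\in Iu_x+I .
\]
We have $uI=\cS+\cS u_x$. The left side of \eqref{PQ} is a cubic in $u_x$ with
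coefficients in $\cS$ and leading coefficient $54\alpha\ne0$. Therefore
\[
u_x^3=b_2u_x^2+b_1u_x+b_0,\qquad b_j\in\cS,
\]
and so $|u_x|\le1+|b_0|+|b_1|+|b_2|$. Where $|u|\ge1$, each $|b_j|$ is bounded
by a finite sum of moduli of elements of $\cR$. Where $|u|\le1$, we have
$|u_x|\le|u_x/u|$. Thus $u_x\in\cR$ by Lemma~\ref{L2}(ii), and $u\in\cR$ by
Lemma~\ref{L2}(iii). Now \eqref{E1} gives $w_x\in\cR$, and then $w\in\cR$.
\end{proof}

Next we examine the poles. Near a generic point a curve is a graph $x=X(t)$.
With $z=x-X(t)$, we write Laurent expansions as $f=\sum f_j(t)z^j$, and a prime
on a function of $t$ denotes $d/dt$. Put $F=G-X'$. The coefficient of $z^k$ in
\eqref{E2} gives
\begin{equation}\label{rec}
w_k'+\sum_{i+j=k+1}(i+3j)\,w_iF_j=0 .
\end{equation}
By \eqref{E1}, every pole curve of $w$ is a pole curve of $u$. We say that a
pole curve of $u$ is of the \emph{first kind} if $G$ has a pole on it, and of
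the \emph{second kind} otherwise.

\begin{lemma}\label{L5}
On each of its pole curves, $u$ has a double pole.

\textup{(i)} On a curve of the first kind, let $n$ be the order of the pole of
$G$. Then $n\le4$, and $w$ has a zero of order exactly $3n$. If $n\le3$, then
$\kappa=0$. If $n=1$, then
\begin{equation}\label{n1}
2\mu+\sigma+4\rho=0,\qquad X'=\mu G_0,\qquad G_2=-G_{-1}^2/36 .
\end{equation}

\textup{(ii)} On a curve of the second kind, $u=\frac34z^{-2}+O(z^2)$,
$G_2=0$ and
\begin{equation}\label{wexp}
w=\frac\kappa3u^3+\frac{3(\mu G_0-X')}{4z^2}+\frac{3(2\mu-\sigma)G_1}{4z}+O(1).
\end{equation}
If $w$ has a pole there, then $X'=G_0$. If $\kappa\neq0$, then $G_1=G_3=0$. If
$\kappa=0$ and $w$ has a pole there, then
\begin{equation}\label{dyn}
(\mu-1)(G_0'+G_0G_1)=0,\qquad(2\mu-\sigma)(G_1'+2G_1^2)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u$ has a pole and $G=O(z^{-3})$, and that in addition
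either the pole of $u$ is double or $G$ is regular. The leading terms in
\eqref{G} must cancel, so $u=\frac34z^{-2}+\cdots$, and
\[
G_{j-2}=2(j+3)(j-4)u_j-16\sum_{\substack{i+k=j-2\\ i,k\ge-1}}u_iu_k
\qquad(j\ge-1).
\]
If moreover $G=O(z^{-1})$, the cases $j=-1,0,1,4$ give
\begin{equation}\label{coef}
u_{-1}=u_0=0,\qquad G_{-1}=-24u_1,\qquad G_2=-16u_1^2 .
\end{equation}

(i) If $w_iz^i$ is the leading term of $w$, then \eqref{rec} with $k=i-n-1$
gives $i=3n$. So $w_x$ is regular. In the first equation of \eqref{sys}, the
term $\rho u_{xxxxx}$ would be the only most singular one at a simple pole of
$u$, and $\alpha u^2u_x$ would be the only one at a pole of order at least
three. Hence the pole is double and $n\le4$. If $n\le3$, only $\kappa u^2u_x$
can contribute to $z^{-7}$ in \eqref{E1}, so $\kappa=0$. If $n=1$, then by
\eqref{coef} the coefficients of $z^{-4}$ and $z^{-3}$ on the right of
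\eqref{E1} are
\[
-\tfrac34(4\rho+2\mu+\sigma)G_{-1}\qquad\text{and}\qquad\tfrac32(X'-\mu G_0).
\]
Both must vanish. Together with \eqref{coef}, this proves \eqref{n1}.

(ii) Here \eqref{coef} gives $u_{-1}=u_0=u_1=0$ and $G_2=0$. Then \eqref{E1}
reads
\[
\big(w-\tfrac\kappa3u^3\big)_x
=\tfrac32(X'-\mu G_0)z^{-3}+\tfrac34(\sigma-2\mu)G_1z^{-2}+O(1),
\]
which proves \eqref{wexp}. If $w$ has leading term $w_iz^i$ with $i<0$, then
\eqref{rec} with $k=i-1$ gives $F_0=0$, that is, $X'=G_0$.

If $\kappa\neq0$, then $w=\frac{9\kappa}{64}z^{-6}+O(z^{-2})$, and \eqref{rec}
with $k=-6$ and $k=-4$ gives $G_1=0$ and $G_3=0$. If $\kappa=0$ and $w$ has a
pole, then $w_{-2}=\frac34(\mu-1)G_0$ and $w_{-1}=\frac34(2\mu-\sigma)G_1$.
Equation \eqref{rec} with $k=-2$ and $k=-1$ gives $w_{-2}'+G_1w_{-2}=0$ and
$w_{-1}'+2G_1w_{-1}=0$, which is \eqref{dyn}.
\end{proof}

The pole orders of $u$ and $w$ along curves are thus at most $2$ and $6$, so
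Lemma~\ref{L3} applies. We also note that if $u$ and $w$ are rational in $x$,
then
\begin{equation}\label{rat}
u=O(1),\quad w=O(x),\quad G=O(1),\quad G_x=O(x^{-2})\qquad(x\to\infty).
\end{equation}
Indeed, suppose that $u$ grows like $x^d$ with $d\ge1$. By the first equation
of \eqref{sys}, $w$ grows like $x^{3d}$. Then $Gw_x+3G_xw\sim9d\,Gw/x$ grows
like $x^{5d-1}$, whereas $w_t=O(x^{3d})$. This contradicts \eqref{E2}. So
$u=O(1)$, and the other bounds follow from \eqref{G} and \eqref{E1}.

We call $(u,w)$ a \emph{travelling wave} if both components are functions of
$x+ct$ for one constant $c$.

\begin{lemma}\label{L6}
If the parameters are not exceptional, then $G_{xx}\equiv0$. If they are
exceptional and $(u,w)$ is a travelling wave, then $G_x\equiv0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that a curve of the first kind exists. We construct a
polynomial $\Phi\not\equiv0$ in $u,w$ and their derivatives which has no pole
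curve and vanishes on every curve of the first kind. There are four cases.

(a) Let $\kappa\neq0$. Take $\Phi=wG_x^2$. On curves of the second kind,
$w=O(z^{-6})$ and $G_x=O(z^3)$. On curves of the first kind, $n=4$ and $\Phi$
has a zero of order exactly $12-10=2$.

(b) Let $\kappa=0$ and $\mu=1$. Take $\Phi=(wG_{xx})_x$. On curves of the
second kind, Lemma~\ref{L5}(ii) gives $w=O(z^{-1})$ and $G_{xx}=O(z)$. On a
curve of the first kind with $n\ge2$, $\Phi$ has a zero of order exactly
$2n-3$. If $n=1$, then $F_0=0$ by \eqref{n1}. Equation \eqref{rec} with $k=2$
and $k=4$ gives $w_4=0$ and $w_6G_{-1}=-3w_3G_2$. Hence
\[
wG_{xx}=2w_3G_{-1}+2w_5G_{-1}z^2-4w_3G_2z^3+O(z^4).
\]
So $\Phi$ vanishes on the curve, and $\Phi\not\equiv0$ because
$G_2=-G_{-1}^2/36\not\equiv0$.

(c) Let $\kappa=0$ and $\mu\neq1$, with non-exceptional parameters. Take
$\Phi=w(G_t+2GG_x)$. On a pole curve of $w$ we have $X'=G_0$ and $G_2=0$, so
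\[
G_t+2GG_x=(G_0'+G_0G_1)+(G_1'+2G_1^2)z+O(z^2).
\]
This is $O(z^2)$ by \eqref{dyn}, while $w=O(z^{-2})$. On curves of the first
kind, \eqref{n1} excludes $n=1$, and $\Phi$ has a zero of order exactly
$3n-(2n+1)=n-1\ge1$.

(d) Let the parameters be exceptional and let $(u,w)$ be a travelling wave.
Equation \eqref{E2} has the first integral
\begin{equation}\label{int}
w\,(G+c)^3=K .
\end{equation}
If $K=0$, then $G=-c$ and the lemma holds, so we assume $K\neq0$ in this case.
By \eqref{int} the order of a pole of $w$ is a multiple of $3$, and by
\eqref{wexp} it is at most $2$. So $w$ has no poles, and we take $\Phi=w$.

\emph{Step 2.} We show that no curve of the first kind exists. Otherwise these
curves form a thin family, by Lemma~\ref{L3}(i) applied to $\Phi$. They are the
pole curves of $G_{xx}\not\equiv0$, and $G_{xx}$ vanishes on every curve of the
second kind. So those curves also form a thin family. By Lemma~\ref{L3}(ii),
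$u$ and $w$ are rational in $x$, and $\Phi$ is a nonzero polynomial in $x$.

In cases (a) and (b), \eqref{rat} gives $\Phi\to0$ as $x\to\infty$, which is
impossible. In case (d), $\Phi$ has degree at most one and a zero of order at
least three, which is impossible too. In case (c), $\Phi$ has degree at most
one. So for generic $t$ the function $G(\cdot,t)$ has exactly one pole, and it
is double:
\[
G=G_{-2}z^{-2}+G_{-1}z^{-1}+G_0 .
\]
Then $G_{xx}(\cdot,t)$ has at most one zero. Hence $w(\cdot,t)$ has at most one
pole, of order at most two. It also has a zero of order six, so it grows at
least like $x^4$. This contradicts \eqref{rat}.

\emph{Step 3.} Now $G$ has no pole curve. If $G_{xx}\not\equiv0$, the curves of
the second kind again form a thin family, and $u,w$ are rational in $x$. But
then $G$ is a bounded polynomial in $x$, a contradiction. So $G_{xx}\equiv0$.
In case (d), $w$ has no poles, so $G+c$ has no zeros by \eqref{int}. Therefore
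$G_x\equiv0$ in that case.
\end{proof}

We can now list the solutions. Let $\wp(\xi;g_2,g_3)$ be the solution of
$\wp_\xi^2=4\wp^3-g_2\wp-g_3$ with a pole at $\xi=0$. The trigonometric and
rational degenerations are included. Below, $a,b,c_0,\lambda,g_3,x_0,t_0$ are
arbitrary complex constants.

\begin{enumerate}
\item For all parameters:
\[
u=at+b,\qquad w=ax+\tfrac{16}{3}(at+b)^3+c_0 .
\]
\item For all parameters:
\[
u=\tfrac34\,\wp\big(x-x_0+\lambda t;\tfrac43\lambda,g_3\big),\qquad
w=\tfrac\kappa3u^3+(1-\mu)\lambda u+c_0 .
\]
\item For $\kappa=0$:
\[
u=\tfrac34\,\wp\big(x-x_0+\mu\lambda t;\tfrac43\lambda,g_3\big),\qquad w=c_0 .
\]
\item For $\kappa=0$ and $\sigma=2\mu\neq0$, with $\tau=t-t_0$ and
$t_0\notin D$:
\[
u=\tau^{-2/5}\,y\big((x-x_0)\tau^{-1/5}\big),\qquad w=c_0\,\tau^{-3/(5\mu)},
\]
where $y(\zeta)$ is any solution of the first Painlev\'e equation
$y_{\zeta\zeta}=8y^2+\zeta/(10\mu)$.
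\end{enumerate}

\begin{theorem}
Let $\alpha\rho\neq0$ and let $D\subset\C$ be a disc. The pairs 1--4 are
solutions of \eqref{sys}, meromorphic in $\C\times D$. Conversely, let $(u,w)$
be a solution of \eqref{sys}, meromorphic in $\C\times D$, with $w\not\equiv0$.

\textup{(A)} If the parameters are not exceptional, then $(u,w)$ belongs to one
of the families 1--4.

\textup{(B)} For all parameters, if $(u,w)$ is a travelling wave, then it is
constant or belongs to family 2 or 3.
\end{theorem}

\begin{proof}
In family 1, $G=-16(at+b)^2$. In families 2 and 3, $G=-\lambda$. In family 4,
$G=(x-x_0)/(5\mu\tau)$ and $u_t+\mu(Gu_x+2G_xu)=0$. In each case \eqref{E1} and
\eqref{E2} follow at once. Every solution of the first Painlev\'e equation is
meromorphic in $\C$ [18]. This proves the first assertion.

For the converse, suppose first that $u_x\equiv0$. Then \eqref{sys} gives
$w=u'x+h(t)$ and $u''x+h'-16u^2u'=0$, which is family 1. A travelling wave in
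this family is constant.

Let now $u_x\not\equiv0$. The families are invariant under translations and
scaling, so by the identity theorem we may use the normalization made before
Lemma~\ref{L4}. By Lemma~\ref{L6},
\[
G=A(t)x+B(t),
\]
and $A\equiv0$ if the parameters are exceptional. The function $u$ has a pole
curve, since otherwise Lemma~\ref{L3}(ii) and \eqref{rat} would give
$u_x\equiv0$. All pole curves are of the second kind, with $G_1=A$.

\emph{Step 1.} We show that there is a constant $\theta$ such that
\begin{equation}\label{theta}
X'=\theta G_0\quad\text{on every pole curve,}
\end{equation}
where either $\theta=1$, or else $\theta=\mu$, $\kappa=0$ and $A\equiv0$.

By Lemma~\ref{L5}(ii), on each pole curve either $w$ has a pole and $X'=G_0$,
or $w$ is regular and
\[
\kappa=0,\qquad X'=\mu G_0,\qquad(2\mu-\sigma)A\equiv0 .
\]
If \eqref{theta} fails for $\theta=1$, the second alternative holds on some
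curve $X_2$ with $(\mu-1)G_0\not\equiv0$. Then $A\equiv0$, because
$\sigma=2\mu$ would make the parameters exceptional. So $G=B(t)$,
$X_2'=\mu B$ and $(\mu-1)B\not\equiv0$. By \eqref{G}, for all but countably
many $t$ the function $u(\cdot,t)$ is a translate of some $\frac34\wp$, and its
poles form a coset of a subgroup of $\C$.

Suppose that another pole curve had $X_1'=B$. Being primitives of $B$ and
$\mu B$, the functions $X_1$ and $X_2$ continue analytically to a common disc.
There $2X_2-X_1$ would also describe a pole curve. Its derivative
$(2\mu-1)B$ is neither $B$ nor $\mu B$, a contradiction. Hence \eqref{theta}
holds with $\theta=\mu$.

\emph{Step 2.} Put $U=u_t+\theta(Gu_x+2Au)$. On a pole curve, \eqref{theta} and
$u=\frac34z^{-2}+O(z^2)$ give
\[
U=\sum_ju_j'z^j+\theta A(zu_x+2u)=O(z^2).
\]
So $U$ has no pole curve and vanishes on every pole curve of $u$. If
$U\not\equiv0$, then $u,w$ are rational in $x$ by Lemma~\ref{L3}. By
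\eqref{rat}, $U$ is then a bounded polynomial in $x$ with a zero, a
contradiction. Thus $U\equiv0$.

For $L=\partial_t+\theta G\partial_x$ this says that $Lu=-2\theta Au$. Since
$L(f_x)=(Lf)_x-\theta Af_x$, we get $Lu_{xx}=-4\theta Au_{xx}$ and
$LG=-4\theta AG$. That is,
\begin{equation}\label{AB}
A'=-5\theta A^2,\qquad B'=-5\theta AB .
\end{equation}

\emph{Step 3.} Let $A\equiv0$. By \eqref{AB}, $B=-\lambda$ is constant. As
$U\equiv0$, $u$ is a function of $x+\theta\lambda t$, and
$u_{xx}=8u^2-\lambda/2$. Therefore
$u=\frac34\wp(x-x_0+\theta\lambda t;\frac43\lambda,g_3)$. Equation \eqref{E1}
gives
\[
w=\tfrac\kappa3u^3+(\theta-\mu)\lambda u+h(t).
\]
Equation \eqref{E2} reads $w_t=\lambda w_x$, and for both possible values of
$\theta$ it gives $h'=0$. We obtain family 2 if $\theta=1$, and family 3
otherwise.

Let $A\not\equiv0$. Then $\theta=1$, the parameters are not exceptional, and
$\kappa=0$ by Lemma~\ref{L5}(ii). If $\sigma\neq2\mu$, then $w$ has a pole by
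\eqref{wexp}, and \eqref{dyn} gives $A'=-2A^2$, which contradicts \eqref{AB}.
So $\sigma=2\mu$, and $\mu=1$ by \eqref{exc}. Solving \eqref{AB}, we find
$G=(x-x_0)/(5\tau)$ with $\tau=t-t_0$.

Now $U\equiv0$ says that $\tau^{2/5}u$ is a function $y$ of
$\zeta=(x-x_0)\tau^{-1/5}$, and \eqref{G} becomes
$y_{\zeta\zeta}=8y^2+\zeta/10$. Equation \eqref{E1} reads $w_x=U=0$, and
\eqref{E2} gives $w=c_0\tau^{-3/5}$. Since $w$ is meromorphic and nonzero,
$t_0\notin D$. This is family 4, and it is not a travelling wave.
\end{proof}

\begin{corollary}
Let the parameters be non-exceptional, as they are for the MNW system. Every
solution with $w\not\equiv0$ that is meromorphic in $\C^2$ is a polynomial of
family 1 or a single travelling wave of family 2 or 3. For the MNW system, $w$
is constant in these travelling waves.
\end{corollary}

\begin{proof}
In family 4 we have $\mu=1$, so $w=c_0\tau^{-3/5}$ is branched at $t=t_0$. For
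the MNW system $\kappa=0$ and $\mu=1$, so $w=c_0$ in families 2 and 3.
\end{proof}

The corollary covers every rational expression in $x$, $t$, and exponentials
and theta functions of linear forms in $x,t$. Hence no such expression gives a
multi-soliton, a breather or a multi-phase wave with $w\not\equiv0$.

The four profiles $u$ of [1] are the members of family 2 with $\lambda>0$,
$g_3=\pm\frac8{27}\lambda^{3/2}$ and suitable $x_0$. For real parameters,
family 2 also contains the bounded real periodic waves
\[
u=\frac{\nu^2}{4}\Big(3k^2\operatorname{sn}^2\big(\nu(x+\lambda t),k\big)
-1-k^2\Big),\qquad\lambda=\nu^4(1-k^2+k^4),
\]
with $\nu>0$ and $0<k<1$. Their limit as $k\to1$ is the $\tanh$ profile of [1].

\section{Conclusions}

We have replaced the four particular waves of [1] by a classification. For all
parameters, every nonconstant meromorphic travelling wave with $w\not\equiv0$
is a Weierstrass wave of family 2 or 3. No ansatz that is rational in a
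tanh function, an exponential or elliptic functions of $x+ct$ can therefore
give a further one. For non-exceptional parameters, including the MNW system,
families 1--4 exhaust the solutions with $w\not\equiv0$ that are meromorphic in
$\C\times D$.

For the exceptional parameters \eqref{exc}, which lie in two subspaces of
codimension two, we have classified only the travelling waves. The theorem makes
no statement about the scalar case $w\equiv0$, or about solutions that are
branched in the complex $x$-plane.

\end{document}
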